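\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2cm]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\setlist[enumerate]{label=(\arabic*),ref=(\arabic*)}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{proofpart}{Step}
\makeatletter
\@addtoreset{proofpart}{Theorem}
\makeatother

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\iq}{\iint_{\Omega_T}}
\newcommand{\oO}{\overline{\Omega}}
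\newcommand{\Tm}{T_{\max}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Uniqueness and the sharp threshold for global entropy solutions to a degenerate parabolic-parabolic chemotaxis system with flux limitation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The parabolic-parabolic chemotaxis system with saturated diffusion and taxis from \cite{BBNS} is considered in smooth bounded domains under no-flux boundary conditions. Global entropy solutions were known to exist if the ratio $\chi$ of the maximal tactic and diffusive speeds is less than one, and their uniqueness was open. Local existence, uniqueness, and H\"older dependence on the data are proved here for every $\chi>0$. Solutions are also global for $\chi=1$, provided that the signal kinetics satisfy a growth condition which admits every power of the cell density. For the Keller-Segel kinetics and every $\chi>1$, finite-time blow-up occurs in every domain of every dimension. The proofs rest on a local gradient bound at fixed times and on compensated integrability.
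\end{abstract}

\section{Introduction}
This paper concerns the no-flux initial-boundary value problem (IBVP) for the system
\begin{subequations}\label{new}
\begin{align}
&\partial_t c=\nabla\cdot\left(\frac{c\nabla c}{\sqrt{c^2+|\nabla c|^2}}-\chi c\frac{\nabla v}{\sqrt{1+|\nabla v|^2}}\right)+f_c(c,v),\label{newc}\\
&\partial_t v=D_v\Delta v+f_v(c,v),\label{newv}
\end{align}
\end{subequations}
where $c$ is a cell density and $v$ is the concentration of an attracting signal. It was introduced in \cite{BBNS} as a flux-limited (FL) variant of the Keller-Segel model. In the latter the cell flux is $-\nabla c+\chi c\nabla v$, and the kinetics are
\begin{align}
f_c(c,v)=0,\qquad f_v(c,v)=\alpha c-\gamma v,\qquad \alpha,\gamma>0.\label{KS}
\end{align}
Units in \eqref{new} are chosen so that diffusion moves cells with speed at most $1$, while taxis moves them with speed at most $\chi$.

For FL diffusion without taxis, solutions can have moving jumps. A well-posedness theory in the class of entropy solutions, based on functions of bounded variation (BV functions), is due to Andreu, Caselles, and Maz\'on \cite{ACM05,ACM05C,ACM08}. Bellomo and Winkler \cite{BW1,BW2} studied a parabolic-elliptic simplification of \eqref{new} for smooth, positive, radial data in a ball. In dimensions $d\geq2$ they obtained global boundedness for $\chi<1$ and finite-time blow-up for $\chi>1$, leaving out $\chi=1$. For $d=1$ and $\chi>1$ they found a critical mass. Extensions of these radial results are given in \cite{MOY,CMY}, and travelling waves are analysed in \cite{ACS}.

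The closest earlier result, and the only general one for the fully parabolic system \eqref{new} that we know of, is due to Zhigun \cite[Theorem 3.8]{Zh}. It provides a global entropy solution for $0<\chi<1$ in any smooth bounded domain and for any bounded initial density. Uniqueness is posed as an open problem in \cite[Remark 3.9]{Zh}, and $\chi\geq1$ is not covered. Here we prove the following for the same domains and initial data.
\begin{itemize}
\item For every $\chi>0$ there is exactly one maximal entropy solution. In particular, the solution constructed in \cite{Zh} is unique.
\item Solutions are global at the critical value $\chi=1$ under the growth condition \eqref{growth} on $f_v$, which includes \eqref{KS}.
\item For \eqref{KS} and every $\chi>1$ there are solutions that blow up in finite time. No symmetry of the domain or the data is needed. For $d\geq2$ such data are dense.
\end{itemize}
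For the kinetics \eqref{KS}, all solutions are therefore global if and only if $\chi\leq1$.

The obstacle to uniqueness is visible in the $L^1$ estimate of \cite[Lemma 4.4]{Zh}. The difference of two densities is driven by $\io|\nabla(v_1-v_2)|\,|\nabla c_2|$ and $\|D^2(v_1-v_2)\|_{L^1}$, and parabolic regularity bounds neither term by $\|c_1-c_2\|_{L^1}$. We compare both solutions with a smooth solution $u$ of a nearby problem. The saturated diffusion forces $\int_{B_r}|\nabla u(t)|\leq Cr^{d-1}$ on all small balls at each positive time. A trace inequality then reduces the first term to the second one. What remains is a single logarithmic loss, which can be handled as in Yudovich's uniqueness proof for the Euler equations \cite{Yud}.

For blow-up we derive a superlinear differential inequality for an energy, a strategy used by Winkler \cite{Win} for radial solutions of the Keller-Segel model. In place of radial symmetry we use a lower bound for the Newtonian force that a density exerts on itself. We deduce this bound from Serre's compensated integrability \cite{Serre18,Serre19}.

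Section \ref{prelim} contains notation and known tools, and Section \ref{prset} states the main result. Section \ref{Secc} treats the $c$-equation with a prescribed drift. Uniqueness is proved in Section \ref{Secuniq}, and lifespans for $\chi>1$ are estimated in Section \ref{Secblow}. In Section \ref{Secex} we construct solutions and complete the proof of the main theorem. The force inequality is proved in Appendix \ref{App}.

\section{Preliminaries}\label{prelim}
Let $\Omega\subset\R^d$, $d\in\N$, be a smooth bounded domain with outer unit normal $\nu$, and set $\Omega_T:=(0,T)\times\Omega$. A vector field $b$ is called \emph{tangential} if $b\cdot\nu=0$ on $\partial\Omega$.

\subsection{Function spaces}
We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. A subscript $\nu$ on a space indicates the homogeneous Neumann condition. We fix $p_0>d+2$ and set
\[
Y:=W^{2-2/p_0,p_0}_{\nu}(\Omega),\qquad \W_T:=W^{1,p_0}((0,T);L^{p_0}(\Omega))\cap L^{p_0}((0,T);W^{2,p_0}_{\nu}(\Omega)).
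\]
Then $Y\subset C^{2-(d+2)/p_0}(\oO)$. The space $\W_T$ embeds continuously into $C([0,T];Y)$ and compactly into $C([0,T];C^1(\oO))$, see \cite{Amann,Simon}. By $C_w([0,T];L^\infty(\Omega))$ we denote the weakly-$*$ continuous functions. By $L^1_w((0,T);BV(\Omega))$ we denote the set of all $c\in L^1(\Omega_T)$ with $\int_0^T\|c(t)\|_{BV}\,dt<\infty$.

\subsection{Measures and BV functions}
We use the coarea formula, the chain rule, and the trace theorem for BV functions \cite[Chapter 3]{AFP}. The absolutely continuous and singular parts of a measure $\mu$ are $\mu^{ac}$ and $\mu^s$.

Let $0\leq c\in L^\infty(\Omega_T)\cap L^1_w((0,T);BV(\Omega))$. Its spatial gradient is a finite measure on $\Omega_T$ with Lebesgue decomposition $Dc=\nabla c\,dxdt+D^sc$, where $D^sc=D^sc(t)\otimes dt$. Choose a Lebesgue null Borel set $\mathcal N\subset\Omega_T$ that carries $D^sc$. Let $\Sigma$ be the restriction to $\mathcal N\times(0,\infty)$ of the $x$-gradient of $(t,x,k)\mapsto\mathbf 1_{\{c(t,x)>k\}}$. By the coarea formula, $\Sigma$ is a finite vector measure that charges no set $\{k=const\}$, and
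\begin{align}
D^s\Psi(c)=\int\Psi'(k)\,\Sigma(\cdot,dk),\qquad |D^s\Psi(c)|=\int\Psi'(k)\,|\Sigma|(\cdot,dk)\label{coarea}
\end{align}
for nondecreasing locally Lipschitz $\Psi$. For $\Psi=\Psi(t,x,k)$ of class $C^1$ the chain rule reads
\begin{align}
D[\Psi(\cdot,c)]=\big(\nabla_x\Psi(\cdot,c)+\partial_k\Psi(\cdot,c)\nabla c\big)\,dxdt+\int\partial_k\Psi(\cdot,k)\,\Sigma(\cdot,dk).\label{chain}
\end{align}

We also need the Meyers-Ziemer inequality \cite{MZ}, which is trivial for $d=1$. If a positive measure $\mu$ on $\R^d$ satisfies $\mu(B_r(x))\leq Ar^{d-1}$ for all $x$ and $r$, then
\begin{align}
\int|\psi|\,d\mu\leq C(d)A\int_{\R^d}|\nabla\psi|\qquad\text{for all }\psi\in C_c^\infty(\R^d).\label{MZ}
\end{align}

\subsection{The Neumann heat semigroup}
Let $P_t:=e^{tD_v\Delta}$ under Neumann conditions. For $k\in\N_0$ and $t$ in a bounded interval, its kernel satisfies \cite{EI}
\[
|D_x^kG(t,x,y)|\leq Ct^{-\frac{d+k}2}e^{-|x-y|^2/(Ct)}.
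\]
Hence, for such $t$ and $q\in[1,\infty]$,
\begin{align}
\|D^kP_t\varphi\|_q\leq Ct^{-\frac k2}\|\varphi\|_q,\qquad \|P_t\varphi\|_\infty\leq Ct^{-\frac d{2q}}\|\varphi\|_q.\label{H1}
\end{align}
For $k\geq1$ we have $D^kP_t\varphi(x)=\io D_x^kG(t,x,y)(\varphi(y)-\varphi(x))\,dy$. Extending $\varphi$ to $\R^d$ and estimating its translates gives
\begin{align}
\|D^kP_t\varphi\|_\infty\leq Ct^{-\frac{k-1}2}\|\varphi\|_{W^{1,\infty}},\qquad\|D^kP_t\varphi\|_1\leq Ct^{-\frac{k-1}2}\|\varphi\|_{BV}.\label{H2}
\end{align}
The case $k=4$ implies, for $\eta\in(0,1]$,
\begin{align}
\int_0^T\|D^2(P_{t+\eta}-P_t)\varphi\|_1\,dt\leq C\|\varphi\|_{BV}\int_0^T\!\!\int_t^{t+\eta}s^{-\frac32}\,dsdt\leq C\sqrt\eta\,\|\varphi\|_{BV}.\label{H3}
\end{align}
The operators $P_t$ are uniformly bounded on $L^{p_0}(\Omega)$ and $W^{2,p_0}_\nu(\Omega)$, and thus on the interpolation space $Y$. Moreover, $\|P_t\varphi-\varphi\|_\infty\leq C\sqrt t\|\varphi\|_{W^{1,\infty}}$. Interpolation of H\"older norms yields some $\theta\in(0,\frac12)$ such that
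\begin{align}
\|P_t\varphi\|_Y\leq C\|\varphi\|_Y,\qquad\|P_t\varphi-\varphi\|_{C^1(\oO)}\leq Ct^\theta\|\varphi\|_Y.\label{H4}
\end{align}

\subsection{Further notation}
We set $T_{m,M}(s):=\min\{M,\max\{m,s\}\}$ and
\[
\Phi(\xi):=\frac{\xi}{\sqrt{1+|\xi|^2}},\qquad a(c,\xi):=c\,\Phi(\xi/c)\ \text{ for }c>0,\qquad a(0,\xi):=0.
\]
The map $\Phi$ is monotone, $|\Phi|\leq1$, and $\Phi(\xi)\cdot\xi\geq|\xi|-1$. The letter $C$ denotes positive constants that may change from line to line. They may depend on $\Omega,\chi,D_v,p_0,f_c,f_v$. Further dependencies are stated.

\section{Problem setting and main result}\label{prset}
We study the IBVP consisting of
\begin{align}
\partial_tc=\nabla\cdot\big(a(c,\nabla c)-\chi c\Phi(\nabla v)\big)+f_c(c,v),\quad \big(a(c,\nabla c)-\chi c\Phi(\nabla v)\big)\cdot\nu|_{\partial\Omega}=0,\quad c(0)=c_0\label{IBVPc}
\end{align}
and
\begin{align}
\partial_tv=D_v\Delta v+f_v(c,v),\qquad\partial_\nu v|_{\partial\Omega}=0,\qquad v(0)=v_0.\label{IBVPv}
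\end{align}
Apart from the range of $\chi$, our standing assumptions are those of \cite{Zh}:
\begin{subequations}\label{ass}
\begin{align}
&\chi>0,\qquad D_v>0,\qquad f_c,f_v\in C^1(\R_0^+\times\R_0^+),\\
&f_c(c,v)\leq F_1c,\qquad f_c(0,v)=0,\\
&f_v(c,v)\leq F_2(c)(v+F_3(c)),\qquad f_v(c,0)\geq0,\\
&0\leq c_0\in L^\infty(\Omega),\qquad0\leq v_0\in Y,\label{data}
\end{align}
\end{subequations}
with $F_1\in\R$ and $F_2,F_3\in C(\R_0^+;\R_0^+)$. Thus $f_c(c,v)=c\,h(c,v)$, where $h(c,v):=\int_0^1\partial_cf_c(sc,v)\,ds$ is continuous and $h\leq F_1$. Only for global existence at $\chi=1$ do we require in addition that
\begin{align}
-F_4(c)F_5(v)\leq f_v(c,v)\leq F_4(c)(1+v),\qquad \ln F_4(c)=o(\ln^2c)\ \text{ as }c\to\infty,\label{growth}
\end{align}
for some nondecreasing $F_4,F_5:\R_0^+\to[1,\infty)$. For example, $F_4(c)=C(1+c)^q$ is allowed for every $q\geq0$.

\begin{Definition}[Entropy solution for a given drift]\label{Defent}
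Let $b\in C(\overline{\Omega_T};\R^d)$ and $f\in L^\infty(\Omega_T)$. A function
\[
0\leq c\in C_w([0,T];L^\infty(\Omega))\cap L^1_w((0,T);BV(\Omega))\cap W^{1,\infty}((0,T);(W^{1,1}(\Omega))^*)
\]
is an \underline{entropy solution} with drift $b$ and source $f$ if, with $J:=a(c,\nabla c)-cb$,
\begin{align}
\langle\partial_tc,\varphi\rangle=\io-J\cdot\nabla\varphi+f\varphi\qquad\text{a.e. in }(0,T)\text{ for all }\varphi\in W^{1,1}(\Omega),\label{weak}
\end{align}
and if for all $\T=T_{m,M}$, $0\leq m<M<\infty$, it holds in the sense of distributions in $\Omega_T$ that
\begin{align}
\partial_t\int_0^c\T(k)\,dk+J\cdot\nabla\T(c)-\nabla\cdot(J\T(c))-f\T(c)\leq-\frac12|D^s\T^2(c)|+\frac12b\cdot D^s\T^2(c).\label{entropy}
\end{align}
\end{Definition}

\begin{Definition}[Solution to \eqref{IBVPc}-\eqref{IBVPv}]\label{Defsol}
A pair $(c,v)$ is a \underline{solution} on $[0,T]$ if $0\leq v\in\W_T$ satisfies \eqref{IBVPv} and $c$ is an entropy solution with drift $\chi\Phi(\nabla v)$, source $f_c(c,v)$, and $c(0)=c_0$. It is a solution on $[0,T_*)$ if it is one on $[0,T]$ for all $T<T_*$.
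\end{Definition}

\begin{Remark}
Inequality \eqref{entropy} is the upper entropy inequality of \cite[Definition 3.2]{Zh}. That definition also lists a lower inequality, whose constant comes from the a priori bound for $\chi<1$. It is a consequence of the weak formulation and that bound \cite[Remark 4.11]{Zh}, and we do not need it. Every solution in the sense of \cite{Zh} is a solution in the sense of Definition \ref{Defsol}, so our uniqueness result covers the whole class considered there.
\end{Remark}

\begin{Theorem}[Well-posedness and the threshold $\chi=1$]\label{mainthm}
Assume \eqref{ass}.
\begin{enumerate}
\item\label{m1} There are $\Tm\in(0,\infty]$ and a solution $(c,v)$ to \eqref{IBVPc}-\eqref{IBVPv} on $[0,\Tm)$ such that every solution with the same initial data is a restriction of it. Moreover, $c\in C([0,\Tm);L^1(\Omega))$, and if $\Tm<\infty$, then $\limsup_{t\uparrow\Tm}\|c(t)\|_\infty=\infty$.
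\item\label{m2} If $\chi<1$, then $\Tm=\infty$ and, with $C_\Omega$ depending only on $\Omega$,
\[
\|c(t)\|_\infty\leq C_\Omega(1-\chi)^{-d}e^{F_1t}\|c_0\|_\infty\qquad\text{for all }t\geq0.
\]
\item\label{m3} If $\chi=1$ and \eqref{growth} holds, then $\Tm=\infty$.
\item\label{m4} Let $\chi>1$ and let the kinetics be \eqref{KS}. There is $m_*\geq0$, with $m_*=0$ for $d\geq2$, such that for every $m_0>m_*$ some data \eqref{data} with $\io c_0=m_0$ have $\Tm<\infty$. For $d\geq2$ the data with $\Tm<\infty$ are dense among all data \eqref{data} in the norm of $L^1(\Omega)\times W^{1,1}(\Omega)$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}
For the kinetics \eqref{KS} and any smooth bounded domain in any dimension, \eqref{IBVPc}-\eqref{IBVPv} has a unique global solution for all data \eqref{data} if and only if $\chi\leq1$.
\end{Corollary}

The proof of Theorem \ref{mainthm} is completed in Section \ref{Secex}. Theorem \ref{thmuniq} adds H\"older dependence on the data, and Theorem \ref{thmblow} gives a quantitative blow-up criterion.

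\begin{Remark}
\begin{enumerate}
\item Global existence in part \ref{m2} is the theorem of \cite{Zh}. The bound obtained there has an additional factor $1+t$. Ours shows that $c$ is bounded uniformly in time if $F_1\leq0$.
\item We do not know whether \eqref{growth} can be omitted in part \ref{m3}. Nor do we determine the best value of $m_*$ for $d=1$.
\end{enumerate}
\end{Remark}

The $v$-equation is standard. By \cite[Lemma 5.1]{Zh} and maximal regularity \cite{Amann}, for $0\leq c\in L^\infty(\Omega_T)$ problem \eqref{IBVPv} has a unique solution $0\leq v\in\W_T$, and
\begin{align}
\|v\|_{\W_T}+\|v\|_{C([0,T];Y)}\leq C\big(T,\|c\|_{L^\infty(\Omega_T)},\|v_0\|_Y\big),\label{vbound}
\end{align}
where $C$ is nondecreasing in its arguments.

\section{The \texorpdfstring{$c$}{c}-equation for a fixed drift}\label{Secc}
We call $(\beta,g,u_0)$ \emph{smooth data} if $\beta\in C^\infty(\overline{\Omega_T};\R^d)$ is tangential, $g\in C^\infty(\overline{\Omega_T})$, and $u_0\in C^\infty(\oO)$ is positive with $\partial_\nu u_0=0$. For such data we consider
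\begin{align}
\partial_tu=\nabla\cdot\big(a(u,\nabla u)-u\beta\big)+gu,\qquad\partial_\nu u|_{\partial\Omega}=0,\qquad u(0)=u_0.\label{equ}
\end{align}
For positive $u$ we abbreviate
\[
U:=\sqrt{u^2+|\nabla u|^2},\qquad z_0:=\frac uU,\qquad z:=\frac{\nabla u}U=\Phi(\nabla\ln u).
\]
Then $a(u,\nabla u)=uz$, $z_0^2+|z|^2=1$, and $z\cdot\nabla u=U-uz_0\geq U-u$. Repeated indices are summed from $1$ to $d$.

\subsection{Classical solutions}
No viscous regularisation of \eqref{equ} is needed. For related regularity results see \cite{ACM08}, without drift, and \cite{BW1}, in the radial case.

\begin{Lemma}\label{Lemclass}
For smooth data, \eqref{equ} has a unique classical solution $u$ on $[0,T]$ that is positive on $\overline{\Omega_T}$. It belongs to $C^\infty((0,T]\times\oO)$, and $u,\nabla u$ are continuous on $\overline{\Omega_T}$.
\end{Lemma}
\begin{proof}
In terms of $w:=\ln u$ the problem reads
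\[
\partial_tw=\nabla\cdot\Phi(\nabla w)+B(t,x,\nabla w),\qquad\partial_\nu w=0,\qquad B(t,x,\xi):=(\Phi(\xi)-\beta)\cdot\xi+g-\nabla\cdot\beta.
\]
This is a conormal problem which is uniformly parabolic for bounded gradients. By local existence \cite[Chapter 8]{Lunardi}, the H\"older estimate for the gradient \cite{Lieb}, and Schauder theory, it has a unique classical solution that is smooth for $t>0$ and can be continued as long as $w$ and $\nabla w$ stay bounded. The maximum principle gives $\|w(t)\|_\infty\leq\|w(0)\|_\infty+t\sup|g-\nabla\cdot\beta|$.

We bound $W:=1+|\nabla w|^2=z_0^{-2}$ by Bernstein's method. Constants may depend on the data. We have
\[
A:=D\Phi(\nabla w)=z_0(I-z_0^2\nabla w\otimes\nabla w),\quad|D^2\Phi(\nabla w)|\leq Cz_0^2,\quad|\nabla_\xi B|\leq C,\quad|\nabla_xB|\leq C(1+|\xi|).
\]
Differentiating the equation and multiplying by $2\nabla w$ therefore gives
\begin{align}
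\partial_tW\leq A:D^2W-2z_0|D^2w|^2+\tfrac12z_0^3|\nabla W|^2+Cz_0^2|D^2w||\nabla W|+C(|\nabla W|+W).\label{Bern}
\end{align}
Tangential differentiation of $\partial_\nu w=0$ shows that $\partial_\nu W\leq\kappa W$ on $\partial\Omega$ with $\kappa=\kappa(\Omega)$. Choose $\psi\in C^\infty(\oO)$ with $\partial_\nu\psi=\kappa+1$. Then $e^{-\lambda t-\psi}W$ has a negative normal derivative, so its maximum over $[0,t_1]\times\oO$ is not attained on $\partial\Omega$. At an interior maximum point with $t>0$ we have $\partial_tW\geq\lambda W$, $|\nabla W|\leq CW$, and $D^2W\leq CWI$. There \eqref{Bern} yields
\[
\lambda W\leq CW-2z_0|D^2w|^2+C|D^2w|\leq CW+Cz_0^{-1}\leq CW.
\]
This is impossible for large $\lambda$. Hence the maximum is attained at $t=0$, and $W$ stays bounded.
\end{proof}

\subsection{A priori bounds}
The next Lemma uses the Moser-Alikakos iteration \cite{Ali} and the test function $\ln u$, as do \cite[Lemmas 4.1 and 4.2]{Zh}. Splitting the drift is what removes the restriction on $\chi$.

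\begin{Lemma}\label{Lembnd}
Let $u$ be as in Lemma \ref{Lemclass}, and let $g\leq g_0$ for some $g_0\in\R$. There is $C_\Omega\geq1$, depending only on $\Omega$, such that the following holds.
\begin{enumerate}
\item\label{b1} Let $\beta=\beta_1+\beta_2$, where $|\beta_1|\leq1-\delta$ with $\delta\in(0,1]$, and $\beta_2(t)\in C^1(\oO;\R^d)$ is tangential with $|\nabla\cdot\beta_2|\leq\lambda$. Then $\|u(t)\|_\infty\leq C_\Omega\delta^{-d}e^{(g_0+\lambda)t}\|u_0\|_\infty$.
\item\label{b2} If $\beta=\chi\Phi(\nabla V)$ with $\sup_t\|V(t)\|_Y\leq K$, then $\|u(t)\|_\infty\leq2^dC_\Omega e^{(g_0+C(K))t}\|u_0\|_\infty$.
\item\label{b3} If $|\beta|\leq1$, then $\|u(t)\|_q\leq e^{(g_0+q)t}\|u_0\|_q$ for all $q\in[1,\infty)$.
\item\label{b4} If $u,|g|,T\leq K$, then $\|\nabla u\|_{L^1(\Omega_T)}\leq C(K)\big(1+\|\nabla\cdot\beta\|_{L^1(\Omega_T)}\big)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
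For $q\geq1$,
\begin{align}
\frac d{dt}\io u^q=-q(q-1)\io u^{q-1}(z-\beta)\cdot\nabla u+q\io gu^q.\label{Lq}
\end{align}
Since $z\cdot\nabla u\geq|\nabla u|-u$, this proves \ref{b3}.

For \ref{b1} set $\bar u:=e^{-(g_0+\lambda)t}u$ and $y_q:=\io\bar u^q$. Integrating the $\beta_2$-term in \eqref{Lq} by parts, we obtain
\[
y_q'\leq(q-1)\big(qy_q-\delta\|\nabla\bar u^q\|_1\big).
\]
The Sobolev, H\"older, and Young inequalities give $\|\varphi\|_1\leq\eps\|\nabla\varphi\|_1+C\eps^{-d}\|\sqrt\varphi\|_1^2$ for $\varphi\geq0$ and $\eps\in(0,1]$, with $C=C(\Omega)$. Taking $\varphi=\bar u^q$ and $\eps=\delta/(2q)$, we find for $q\geq2$ that
\[
y_q'\leq q(q-1)\big(-y_q+C(q/\delta)^dy_{q/2}^2\big).
\]
Hence the numbers $A_q:=\max\{\|u_0\|_\infty,\sup_ty_q^{1/q}\}$ satisfy $A_q\leq(C(q/\delta)^d)^{1/q}A_{q/2}$. Also $A_1\leq C\|u_0\|_\infty$, because $y_1'\leq0$. Iterating over $q=2^j$ and using $\sum_{j\geq1}2^{-j}=1$ gives \ref{b1}.

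For \ref{b2} take $\beta_2:=\chi\Phi(\nabla P_\eps V)$. By \eqref{H4} there is $\eps=\eps(K)>0$ with $|\beta-\beta_2|\leq\frac12$. By \eqref{H2}, $|\nabla\cdot\beta_2|\leq C(K)$. Now apply \ref{b1}.

Finally, testing \eqref{equ} with $\phi\ln u$, where $\phi\in C^1(\oO)$, gives
\begin{align}
\frac d{dt}\io\phi(u\ln u-u)+\io\phi\,z\cdot\nabla u=-\io u\nabla\cdot(\phi\beta)+\io u\ln u\,\big(g\phi-(z-\beta)\cdot\nabla\phi\big).\label{logtest}
\end{align}
The choice $\phi\equiv1$ proves \ref{b4}.
\end{proof}

\subsection{A local gradient bound at fixed times}
The following estimate is the main ingredient of the uniqueness proof. Its constant does not depend on $\ell$, on $\min u_0$, or on derivatives of $u_0$ and $g$.

\begin{Lemma}\label{Lemtrace}
Let $u$ be as in Lemma \ref{Lemclass}. Suppose that $u,|\beta|,|g|\leq K$ and, for some $\ell\geq1$,
\begin{align}
\|D\beta(t)\|_\infty\leq K\big(\ell+t^{-\frac12}\big)\qquad\text{for }t\in(0,T].\label{Lipbeta}
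\end{align}
Then for all $t\in(0,T]$ and $x_0\in\R^d$
\begin{align}
\int_{\Omega\cap B_r(x_0)}|\nabla u(t)|\leq C(K)r^{d-1}\qquad\text{for }0<r\leq r_0:=\min\{t/2,1/\ell\},\label{density}
\end{align}
and
\begin{align}
\io|\psi||\nabla u(t)|\leq C(K)\left(\|\nabla\psi\|_1+\Big(\ell+\frac1t\Big)\|\psi\|_1\right)\qquad\text{for all }\psi\in W^{1,1}(\Omega).\label{trace}
\end{align}
\end{Lemma}
\begin{proof}
Constants depend on $K$. Fix $t$, $x_0$, and $r\leq r_0$. We work on the time interval $[t-r,t]$, where $|D\beta|\leq2K/r$. The weight $\phi(x):=\exp(-\sqrt{1+|x-x_0|^2/r^2})$ satisfies
\[
|\nabla\phi|\leq\frac\phi r,\qquad|D^2\phi|\leq\frac{C\phi}{r^2},\qquad\io\phi\leq Cr^d,\qquad\int_{\partial\Omega}\phi\leq Cr^{d-1}.
\]
\begin{proofpart}[A bound at one time]
The right-hand side of \eqref{logtest} is at most $Cr^{d-1}$, and $z\cdot\nabla u\geq U-K$. Integration over $[t-r,t]$ gives $\int_{t-r}^t\io\phi U\leq Cr^d$. Hence
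\begin{align}
\io\phi U(t_0)\leq Cr^{d-1}\qquad\text{for some }t_0\in[t-r,t].\label{goodtime}
\end{align}
\end{proofpart}
\begin{proofpart}[Propagation]
We have $\partial_tU=\mathcal L\partial_tu$, where $\mathcal L\varphi:=z_0\varphi+z\cdot\nabla\varphi$. We write
\[
\partial_tu=\nabla\cdot(uz)-\beta\cdot\nabla u+\tilde gu,\qquad\tilde g:=g-\nabla\cdot\beta,\qquad|\tilde g|\leq C/r,
\]
and treat the three terms in turn.

From $z_0^2+|z|^2=1$ we get $\partial_iu\,\partial_jz_i=Uz_i\partial_jz_i=-u\partial_jz_0$. Therefore
\[
\partial_j\big(z_i\partial_i(uz_j)\big)=z\cdot\nabla\big(\nabla\cdot(uz)\big)+u\tr\big((Dz)^2\big)-uz\cdot\nabla z_0,
\]
which can be rewritten as
\begin{align}
\mathcal L\big(\nabla\cdot(uz)\big)=\nabla\cdot\big((z\cdot\nabla)(uz)+z_0uz\big)-u\tr\big((Dz)^2\big).\label{key}
\end{align}
The matrix $Dz=D\Phi(\nabla\ln u)D^2\ln u$ is the product of a symmetric positive definite matrix and a symmetric one. Its eigenvalues are real, so $\tr((Dz)^2)\geq\frac1d(\nabla\cdot z)^2$. Since $z$ is tangential, on $\partial\Omega$ we have
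\[
\nu\cdot(z\cdot\nabla)(uz)=-uz\cdot(z\cdot\nabla)\nu\leq C.
\]
Multiplying \eqref{key} by $\phi$ and integrating by parts twice, we obtain
\[
\io\phi\,\mathcal L\big(\nabla\cdot(uz)\big)\leq C\int_{\partial\Omega}\phi+\io u\big(z\cdot D^2\phi\,z+(\nabla\cdot z-z_0)\,z\cdot\nabla\phi\big)-\frac1d\io\phi u(\nabla\cdot z)^2.
\]
Next, $\mathcal L(\beta\cdot\nabla u)=\beta\cdot\nabla U+z_i\partial_i\beta_j\partial_ju$. As $\beta$ is tangential,
\[
-\io\phi\,\mathcal L(\beta\cdot\nabla u)\leq\io U\nabla\cdot(\phi\beta)+\io\phi|D\beta|U\leq\frac Cr\io\phi U.
\]
Finally,
\[
\io\phi\,\mathcal L(\tilde gu)=\io\tilde gu\,\big(z_0\phi-z\cdot\nabla\phi-\phi\nabla\cdot z\big).
\]
Adding up and using $r\leq1$ and Young's inequality, we arrive at
\[
\frac d{dt}\io\phi U\leq\frac Cr\io\phi U+Cr^{d-2}+\io\phi u\Big(\frac Cr|\nabla\cdot z|-\frac1d(\nabla\cdot z)^2\Big)\leq\frac Cr\io\phi U+Cr^{d-2}.
\]
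Since $t-t_0\leq r$, Gronwall's lemma and \eqref{goodtime} give $\io\phi U(t)\leq Cr^{d-1}$. This implies \eqref{density}.
\end{proofpart}
\begin{proofpart}[Trace inequality]
Extend $\psi$ to $\R^d$ by an operator that is bounded in both $L^1$ and $W^{1,1}$. Let $(\zeta_j)$ be a smooth partition of unity subordinate to balls $B_j$ of radius $r_0$, with bounded overlap and $|\nabla\zeta_j|\leq C/r_0$. By \eqref{density}, each measure $\mathbf 1_{\Omega\cap B_j}|\nabla u(t)|\,dx$ satisfies the hypothesis of \eqref{MZ} for all radii. Its density is bounded, so \eqref{MZ} extends to $W^{1,1}(\R^d)$. Apply it to $\zeta_j\psi$, sum over $j$, and use $1/r_0\leq\ell+2/t$.
\end{proofpart}
\end{proof}

\subsection{Comparison of entropy and classical solutions}
\begin{Lemma}\label{Lemcont}
Every entropy solution belongs to $C([0,T];L^2(\Omega))$.
\end{Lemma}
\begin{proof}
For $\eps\in(0,1]$ the function $t\mapsto\io cP_\eps c$ is Lipschitz with derivative $2\langle\partial_tc,P_\eps c\rangle$. By \eqref{H2} this derivative is bounded in modulus by $C\|c(t)\|_{BV}$, where $C$ depends on $c$ but not on $\eps$. Letting $\eps\to0$ gives $|\|c(t)\|_2^2-\|c(s)\|_2^2|\leq C\int_s^t\|c\|_{BV}$ for all $s\leq t$. Continuity of the norm and weak continuity imply the claim.
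\end{proof}

The next Lemma extends the Kato-type inequality of \cite[Lemma 4.4]{Zh}, which concerns Sobolev functions, to the case where one of the two functions is only an entropy solution. The superposition in its first Step follows the idea of kinetic formulations \cite{LPT}.

\begin{Lemma}\label{Lemcomp}
Let $c$ be an entropy solution with source $f$ and a tangential drift $b$ that also belongs to $L^1((0,T);W^{1,p_0}(\Omega))$. Let $u$ be as in Lemma \ref{Lemclass}. Then for all $t\in[0,T]$
\[
\|c(t)-u(t)\|_1\leq\|c(0)-u_0\|_1+\int_0^t\|\mathcal R\|_1,\qquad\mathcal R:=f-gu-\nabla\cdot\big(u(b-\beta)\big).
\]
\end{Lemma}
\begin{proof}
\begin{proofpart}[Entropies that depend on $t$ and $x$]
Let $S=S(t,x,k)$ be smooth on $(0,T)\times\oO\times\R_0^+$, convex in $k$, and compactly supported in $t$, with $S=\partial_kS=0$ at $k=0$. We claim that
\begin{align}
\iq\big(-\partial_tS+J\cdot\nabla_x\partial_kS+\partial_k^2S\,J\cdot\nabla c-f\partial_kS\big)\Big|_{k=c}\leq-\int k\,\partial_k^2S\,\big(d|\Sigma|-b\cdot d\Sigma\big).\label{gen}
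\end{align}

Test \eqref{entropy} with $0\leq\rho\in C_c^\infty(\Omega_T)$, subtract $m$ times the equation \eqref{weak}, and use \eqref{coarea}. The result is \eqref{gen} for the function $S$ with $\partial_k^2S=\rho\mathbf 1_{(m,M)}(k)$. Now let $S$ be smooth and compactly supported in $x\in\Omega$. By linearity, \eqref{gen} holds for the functions $S_n$ with
\[
\partial_k^2S_n=\sum_{j\geq0}\partial_k^2S(t,x,j/n)\mathbf 1_{(j/n,(j+1)/n)}(k),\qquad S_n=\partial_kS_n=0\text{ at }k=0.
\]
Only finitely many terms matter, because $c$ is bounded. The levels $k=j/n$ are negligible for $\Sigma$, and $\nabla c=0$ a.e. on $\{c=j/n\}$. Letting $n\to\infty$ gives \eqref{gen} for $S$.

For general $S$, choose $\rho_\eps\in C_c^\infty(\Omega;[0,1])$ with $|\nabla\rho_\eps|\leq C/\eps$ and $\rho_\eps=1$ where $\dist(x,\partial\Omega)\geq\eps$, and apply \eqref{gen} to $\rho_\eps S$. By dominated convergence it remains to show that
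\begin{align}
\iq\Gamma J\cdot\nabla\rho_\eps\to0\quad\text{as }\eps\to0,\qquad\text{where }\Gamma:=\partial_kS(\cdot,c).\label{bdry}
\end{align}
If $\Gamma$ is replaced by $\psi\in C_c^\infty((0,T)\times\oO)$, this follows by testing \eqref{weak} with $\psi(1-\rho_\eps)$. The function $\Gamma$ is bounded and $\Gamma(t)\in BV(\Omega)$ for a.a. $t$. The trace theorem and dominated convergence in $t$ give
\[
\limsup_{\eps\to0}\left|\iq(\Gamma-\psi)J\cdot\nabla\rho_\eps\right|\leq C\|J\|_{L^\infty(\Omega_T)}\int_0^T\!\!\int_{\partial\Omega}\big|\Gamma|_{\partial\Omega}-\psi\big|.
\]
The right-hand side is arbitrarily small for suitable $\psi$. This proves \eqref{bdry} and hence \eqref{gen}.
\end{proofpart}
\begin{proofpart}[A homogeneous relative entropy]
Let $H$ be smooth and convex, with $H=0$ on $[0,1]$ and $H'=1$ on $[1+\eps,\infty)$. Set $B(s):=sH'(s)-H(s)$, so that $B'(s)=sH''(s)\geq0$. In \eqref{gen} we choose $S:=\rho(t)uH(k/u)$ with $0\leq\rho\in C_c^\infty((0,T))$. Writing $s:=c/u$, we obtain
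\begin{align}
-\iq\rho'uH(s)\leq{}&\iq\rho\big(fH'(s)-B(s)\partial_tu-H''(s)J\cdot\nabla s\big)\nonumber\\
&-\int\rho B'(k/u)\big(d|\Sigma|-b\cdot d\Sigma\big).\label{rel1}
\end{align}
Now $\partial_tu=\nabla\cdot(u(z-b))+f-\mathcal R$, and the field $u(z-b)$ is continuous and tangential. Integration by parts and \eqref{chain} give
\begin{align}
-\iq\rho B(s)\nabla\cdot\big(u(z-b)\big)=\iq\rho H''(s)\,c(z-b)\cdot\nabla s+\int\rho B'(k/u)(z-b)\cdot d\Sigma.\label{rel2}
\end{align}
When \eqref{rel2} is inserted into \eqref{rel1}, the terms with $b\cdot\nabla s$ and $b\cdot d\Sigma$ cancel. The remaining singular term is
\[
\int\rho B'(k/u)\big(z\cdot d\Sigma-d|\Sigma|\big)\leq0.
\]
The remaining integrand with $H''$ vanishes where $c=0$. Elsewhere it equals
\[
-\rho H''(s)\,cs\left(\Phi\Big(\frac{\nabla c}c\Big)-\Phi\Big(\frac{\nabla u}u\Big)\right)\cdot\left(\frac{\nabla c}c-\frac{\nabla u}u\right)\leq0.
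\]
Thus $\frac d{dt}\io uH(s)\leq\io\big(fH'(s)-(f-\mathcal R)B(s)\big)$ in the sense of distributions. As $\eps\to0$, we have $uH(s)\to(c-u)_+$, and both $H'(s)$ and $B(s)$ converge boundedly to $\mathbf 1_{\{c>u\}}$. Hence
\[
\frac d{dt}\io(c-u)_+\leq\int_{\{c>u\}}\mathcal R.
\]
Since $\frac d{dt}\io(c-u)=\io\mathcal R$ and $|c-u|=2(c-u)_+-(c-u)$, it follows that $\frac d{dt}\|c-u\|_1\leq\|\mathcal R\|_1$. By Lemma \ref{Lemcont} we may integrate over $[0,t]$.
\end{proofpart}
\end{proof}

\section{Uniqueness and stability}\label{Secuniq}
\begin{Theorem}\label{thmuniq}
Assume \eqref{ass}. Let $(c_i,v_i)$, $i=1,2$, be solutions on $[0,T]$, possibly with different initial data. Let $K$ be an upper bound for $T$, $\|c_i\|_{L^\infty(\Omega_T)}$, $\int_0^T\|c_i\|_{BV}$, and $\|v_i\|_{C([0,T];Y)}$. Set
\[
\delta(t):=\|c_1(t)-c_2(t)\|_1+\|v_1(t)-v_2(t)\|_Y.
\]
Then $\delta(t)\leq C(K)\delta(0)^{\sigma}$ on $[0,T]$ for some $\sigma=\sigma(K)>0$. In particular, solutions with the same initial data coincide.
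\end{Theorem}
\begin{proof}
Since $\delta$ is bounded in terms of $K$, we may assume that $\delta(0)<e^{-\theta}$, with $\theta$ from \eqref{H4}. Let $\eta\in(0,1/e)$ satisfy $\eta^\theta>\delta(0)$, and set $\ell:=\ln(1/\eta)$. Constants depend on $K$ but not on $\eta$.
\begin{proofpart}[A smooth reference solution]
The functions $\Theta_i:=f_v(c_i,v_i)$ are bounded in $L^\infty(\Omega_T)$ and in $L^1_w((0,T);BV(\Omega))$. By Duhamel's formula,
\begin{align}
P_\eta v_i(t)=P_{t+\eta}v_i(0)+\int_0^tP_{t-s+\eta}\Theta_i(s)\,ds.\label{Duh}
\end{align}
From \eqref{H1}-\eqref{H4} we infer that
\begin{gather}
\|D^2P_\eta v_i(t)\|_\infty\leq C\big(\ell+t^{-\frac12}\big),\label{app1}\\
\|\nabla(v_i-P_\eta v_i)\|_{L^\infty(\Omega_T)}+\|D^2(v_i-P_\eta v_i)\|_{L^1(\Omega_T)}\leq C\eta^\theta.\label{app2}
\end{gather}
Mollifying $P_\eta v_2$ in time, after extending it as a constant outside $[0,T]$, we find $V\in C^\infty(\overline{\Omega_T})$ with
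\[
\partial_\nu V=0,\qquad\|V\|_{C([0,T];Y)}\leq C,\qquad\|V-P_\eta v_2\|_{C([0,T];C^2(\oO))}\leq\eta.
\]
Set $\beta:=\chi\Phi(\nabla V)$. Choose $g$ and $u_0$ so that $(\beta,g,u_0)$ are smooth data and
\[
|g|,u_0\leq C,\qquad\|g-h(c_2,v_2)\|_{L^1(\Omega_T)}+\|u_0-c_2(0)\|_1\leq\eta.
\]
Let $u$ solve \eqref{equ}. By \eqref{app1}, $\|D^2V(t)\|_\infty\leq C(\ell+t^{-1/2})$, so \eqref{Lipbeta} holds with a constant $C$. Lemma \ref{Lembnd}\ref{b2} and \ref{b4} give
\begin{align}
u\leq C,\qquad\|\nabla u\|_{L^1(\Omega_T)}\leq C\ell.\label{ubnd}
\end{align}
In particular, \eqref{trace} holds with a constant independent of $\eta$. Define the nondecreasing function
\[
Z(t):=\eta^\theta+\max_{s\leq t}\big(\|c_1(s)-u(s)\|_1+\|c_2(s)-u(s)\|_1\big).
\]
\end{proofpart}
\begin{proofpart}[The source terms]
Duhamel's formula in $L^1(\Omega)$, the local Lipschitz continuity of $f_v$, and Gronwall's lemma yield
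\begin{align}
\|v_1(t)-v_2(t)\|_1+\|\Theta_1(t)-\Theta_2(t)\|_1\leq CZ(t).\label{vdiff}
\end{align}
Since $f_c(c_2,v_2)-gu=h(c_2,v_2)(c_2-u)+(h(c_2,v_2)-g)u$ and $f_c$ is locally Lipschitz,
\begin{align}
\int_0^t\|f_c(c_i,v_i)-gu\|_1\leq C\eta+C\int_0^tZ\qquad\text{for }i=1,2.\label{src}
\end{align}
\end{proofpart}
\begin{proofpart}[The drift terms]
Write $v_i-V=\omega_i+\varrho_i$, where
\[
\omega_1(t):=\int_0^tP_{t-s+\eta}(\Theta_1-\Theta_2)(s)\,ds,\qquad\omega_2:=0.
\]
By \eqref{Duh}, $\varrho_i=(v_i-P_\eta v_i)+P_{t+\eta}(v_i(0)-v_2(0))+(P_\eta v_2-V)$. Hence \eqref{app2}, \eqref{H2}, and $\delta(0)<\eta^\theta$ imply
\begin{align}
\|\nabla\varrho_i\|_{L^\infty(\Omega_T)}+\|D^2\varrho_i\|_{L^1(\Omega_T)}\leq C\eta^\theta.\label{rem}
\end{align}
By \eqref{H1} and \eqref{vdiff},
\begin{align}
\|\nabla\omega_i(t)\|_1\leq C\sqrt t\,Z(t),\qquad\|D^2\omega_i(t)\|_1\leq C\ell Z(t).\label{omega}
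\end{align}
Let $b_i:=\chi\Phi(\nabla v_i)$. As $\Phi$ and $D\Phi$ are Lipschitz and $u\leq C$,
\[
\big|\nabla\cdot(u(b_i-\beta))\big|\leq C\big(|\nabla u|+|D^2V|\big)\big(|\nabla\omega_i|+|\nabla\varrho_i|\big)+C\big(|D^2\omega_i|+|D^2\varrho_i|\big).
\]
By \eqref{ubnd} and \eqref{rem}, the integral over $\Omega_T$ of the terms with $\varrho_i$ is at most $C\ell\eta^\theta$. For the terms with $\omega_i$ we apply \eqref{trace} to $\psi=|\nabla\omega_i(t)|$ and then use \eqref{omega}. Their integral over $\Omega$ is at most
\[
C\|D^2\omega_i(t)\|_1+C\Big(\ell+\frac1t\Big)\|\nabla\omega_i(t)\|_1\leq C\big(\ell+t^{-\frac12}\big)Z(t).
\]
\end{proofpart}
\begin{proofpart}[Conclusion]
Apply Lemma \ref{Lemcomp} to $c_1$ and to $c_2$. With \eqref{src} and the previous Step we obtain
\[
Z(t)\leq C\ell\eta^\theta+C_1\int_0^t\big(\ell+s^{-\frac12}\big)Z(s)\,ds,
\]
where $C_1=C_1(K)$. Gronwall's lemma gives $Z(t)\leq C\ell\eta^{\theta-C_1t}$. Thus $Z\leq C\eta^{\theta/2}$ on $[0,\tau]$, where $\tau:=\min\{T,\theta/(4C_1)\}$. Letting $\eta^\theta\downarrow\delta(0)$ and recalling \eqref{vdiff}, we conclude that
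\[
\|c_1-c_2\|_1+\|\Theta_1-\Theta_2\|_1\leq C\delta(0)^{\frac12}\qquad\text{on }[0,\tau].
\]
The $\Theta_i$ are bounded, so interpolation and maximal regularity yield $\delta\leq C\delta(0)^{1/(2p_0)}$ on $[0,\tau]$. The argument can be restarted at $\tau,2\tau,\dots$ with the same constants, and the number of repetitions is bounded in terms of $K$.
\end{proofpart}
\end{proof}

\section{Finite lifespan for \texorpdfstring{$\chi>1$}{chi>1}}\label{Secblow}
In this Section $\chi>1$ and the kinetics are \eqref{KS}, so the mass $m_0:=\io c$ is conserved. We use the functional
\[
\E(c,v):=\io cv-\frac1{2\alpha}\io\big(D_v|\nabla v|^2+\gamma v^2\big).
\]
Up to sign, this is the usual Keller-Segel energy without its entropy part. For a solution we write $\E(t):=\E(c(t),v(t))$.

\begin{Lemma}\label{Lemen}
Let $(c,v)$ be a solution on $[0,T]$, and let $\supp c_0\subset\mathcal K$ for a nonempty compact set $\mathcal K$. Then
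\begin{align}
\supp c(t)\subset\{x:\ \dist(x,\mathcal K)\leq(1+\chi)t\}.\label{speed}
\end{align}
Further, $\E$ is absolutely continuous on $[0,T]$, and a.e.
\begin{align}
\E'\geq\frac1\alpha\|\partial_tv\|_2^2+(\chi-1)\io c|\nabla v|-\chi m_0.\label{en}
\end{align}
\end{Lemma}
\begin{proof}
By \eqref{weak} and density, $\frac d{dt}\io c\varphi=\io(c\,\partial_t\varphi-J\cdot\nabla\varphi)$ for all $\varphi\in W^{1,1}(\Omega_T)$. For $\varphi:=(\dist(x,\mathcal K)-(1+\chi)t)_+$ the right-hand side is nonpositive, since $|J|\leq(1+\chi)c$. This gives \eqref{speed}. Taking $\varphi:=v$ and using \eqref{IBVPv}, we obtain
\[
\E'=\frac1\alpha\|\partial_tv\|_2^2+\io\big(\chi c\Phi(\nabla v)-a(c,\nabla c)\big)\cdot\nabla v.
\]
Now \eqref{en} follows from $|a|\leq c$ and $\Phi(\xi)\cdot\xi\geq|\xi|-1$.
\end{proof}

\begin{Theorem}[Blow-up criterion]\label{thmblow}
Let $d\geq2$, $m_0>0$, and let $\mathcal K\subset\Omega$ be compact. There are $\E_*,C>0$, depending on $m_0$ and $\mathcal K$, with the following property. If $(c,v)$ is a solution on $[0,T]$ with $\supp c_0\subset\mathcal K$, $\io c_0=m_0$, and $\E(c_0,v_0)\geq\E_*$, then
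\[
T\leq C\,\E(c_0,v_0)^{-\frac1{d-1}}.
\]
\end{Theorem}
\begin{proof}
Constants depend on $m_0$ and $\mathcal K$. By \eqref{speed} there are $\tau>0$ and $\zeta\in C_c^\infty(\Omega)$, independent of the solution, such that $\zeta=1$ near $\supp c(t)$ for $t\leq\min\{T,\tau\}$. We consider only such $t$ and extend $c$ and $\zeta v$ by zero. Set
\begin{align}
N(c):=\big\||x|^{1-d}*c\big\|_{L^2(\Omega)},\qquad I(c):=\io c\,\Big|\frac x{|x|^d}*c\Big|.\label{NI}
\end{align}
From $|\zeta v|\leq C|x|^{1-d}*|\nabla(\zeta v)|$ and Fubini's theorem we get $\io cv\leq CN\|v\|_{H^1}$. Hence, whenever $\E\geq0$,
\begin{align}
\|v\|_{H^1}\leq CN,\qquad\E\leq CN^2.\label{EN}
\end{align}
By \eqref{IBVPv}, $-D_v\Delta(\zeta v)=\alpha c+\psi$ in $\R^d$, where $\psi$ is supported in $\Omega$ and $\|\psi\|_2\leq C(\|\partial_tv\|_2+\|v\|_{H^1})$. Consequently,
\[
\nabla v=-\frac1{D_v|\partial B_1|}\,\frac x{|x|^d}*(\alpha c+\psi)\qquad\text{on }\supp c,
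\]
and Fubini's theorem gives
\[
\io c|\nabla v|\geq\frac1CI-CN\big(\|\partial_tv\|_2+\|v\|_{H^1}\big).
\]
Insert this into \eqref{en} and absorb $\|\partial_tv\|_2$ by Young's inequality. Lemma \ref{Lemforce} and \eqref{EN} then show that, whenever $\E\geq0$,
\[
\E'\geq\frac1CN^{\frac{2d}{d-1}}-CN^2-C.
\]
If $\E_*$ is large, then \eqref{EN} implies $\E'\geq C^{-1}\E^{d/(d-1)}$ a.e. on $\{\E\geq\E_*/2\}$. Therefore $\E$ increases, and integration yields $\min\{T,\tau\}\leq C\E(0)^{-1/(d-1)}$. After enlarging $\E_*$, the right-hand side is smaller than $\tau$.
\end{proof}

For $0\leq\rho\in L^\infty(\Omega)$, let $\G\rho:=\alpha\int_0^\infty e^{-\gamma t}P_t\rho\,dt$ be the solution of $-D_v\Delta w+\gamma w=\alpha\rho$, $\partial_\nu w=0$. Then $0\leq\G\rho\in Y$ and
\begin{align}
\|\G\rho\|_{W^{1,1}}\leq C\|\rho\|_1,\qquad\E(\rho,\G\rho)=\frac12\io\rho\,\G\rho=\max_{w\in H^1(\Omega)}\E(\rho,w).\label{Gprop}
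\end{align}

\begin{Lemma}[Dimension one]\label{Lem1d}
Let $\Omega=(-R,R)$. There are $m_*,\tau>0$ with $\tau^2<R$ such that no solution exists on $[0,\tau]$ if $m_0\geq m_*$, $\supp c_0\subset[-\tau^2,\tau^2]$, and $v_0=\G c_0$.
\end{Lemma}
\begin{proof}
Constants do not depend on $m_0$ or $\tau$. Suppose that a solution exists on $[0,\tau]$. By \eqref{speed}, $c(t)$ is supported in $[-l,l]$, where $l:=\tau^2+(1+\chi)\tau<R$ for small $\tau$. With $k:=\sqrt{\gamma/D_v}$, the kernel of $\G$ is
\[
\Gamma(x,y)=\frac{\alpha}{2D_vk\sinh(2kR)}\big(\cosh(k(2R-|x-y|))+\cosh(k(x+y))\big).
\]
Thus $\Gamma\geq\Gamma(0,0)-C\tau^2$ on $[-\tau^2,\tau^2]^2$ and $\Gamma\leq\Gamma(0,0)+Cl^2$ on $[-l,l]^2$. By \eqref{Gprop}, $\E(0)>0$ and
\begin{align}
\E(\tau)-\E(0)\leq Cm_0^2\tau^2.\label{upper1d}
\end{align}
As long as $\E\geq0$, the embedding $H^1(\Omega)\subset L^\infty(\Omega)$ gives $\|v\|_{H^1}\leq Cm_0$. For $|x|\leq l$ we have
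\[
D_v\partial_xv(x)=D_v\partial_xv(-l)-\alpha\int_{-l}^xc+\int_{-l}^x(\partial_tv+\gamma v).
\]
For every $A\in\R$, $\io c\,|A-\int_{-l}^xc|\,dx=\int_0^{m_0}|A-s|\,ds\geq m_0^2/4$. Therefore
\[
\io c|\partial_xv|\geq\frac{\alpha m_0^2}{4D_v}-Cm_0\sqrt l\,\big(\|\partial_tv\|_2+m_0\big).
\]
By \eqref{en} and Young's inequality, $\E'\geq\frac{\alpha(\chi-1)}{8D_v}m_0^2$ if $\tau$ is small and $m_0$ is large. Hence $\E$ stays positive and this bound holds on all of $[0,\tau]$. For small $\tau$ it contradicts \eqref{upper1d}.
\end{proof}

\section{Existence of solutions and proof of the main result}\label{Secex}
\begin{proof}[Proof of Theorem \ref{mainthm}]
\setcounter{proofpart}{0}
\begin{proofpart}[Approximation with a delay]
Let $\varrho_n$ be a smooth probability density supported in $(1/n,2/n)$, and set
\[
R_n\varphi(t):=P_{1/n}\int\varrho_n(s)\varphi(t-s)\,ds.
\]
For bounded $\varphi$, the function $R_n\varphi$ is smooth, satisfies the Neumann condition, and obeys the same constant upper and lower bounds as $\varphi$. At time $t$ it depends only on the values of $\varphi$ before time $t-1/n$.

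Put $(c_n,v_n):=(c_0,v_0)$ for $t<0$. For $t\geq0$ let $c_n$ solve \eqref{equ} with the smooth data
\[
\beta_n:=\chi\Phi(\nabla R_nv_n),\qquad g_n:=R_n\big(h(c_n,v_n)\big)\leq F_1,\qquad c_n(0):=P_{1/n}c_0+\frac1n,
\]
and let $v_n$ solve \eqref{IBVPv} with $c=c_n$. By Lemma \ref{Lemclass} and \eqref{vbound}, this defines $(c_n,v_n)$ successively on $[0,j/n]$ for all $j\in\N$.
\end{proofpart}

\begin{proofpart}[Uniform bounds]\label{stepbnd}
We show that
\begin{align}
c_n\leq K\qquad\text{in }\Omega_T\text{ for all }n\label{unif}
\end{align}
for some $K$, in each of three situations.

\emph{Any $\chi>0$ and small $T$.} Set $K:=2^{d+1}C_\Omega(\|c_0\|_\infty+1)$. As long as $c_n\leq K$ and $t\leq1$, \eqref{vbound} and \eqref{H4} bound $\|R_nv_n(t)\|_Y$. Lemma \ref{Lembnd}\ref{b2} then gives $\|c_n(t)\|_\infty\leq\frac K2e^{\lambda t}$, where $\lambda>0$ depends only on bounds for $\|c_0\|_\infty$ and $\|v_0\|_Y$. By continuity, \eqref{unif} holds for $T:=\min\{1,1/(2\lambda)\}$.

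\emph{$\chi<1$ and any $T$.} Lemma \ref{Lembnd}\ref{b1} with $\beta_2=0$ gives
\begin{align}
\|c_n(t)\|_\infty\leq C_\Omega(1-\chi)^{-d}e^{F_1t}\big(\|c_0\|_\infty+1/n\big).\label{subcrit}
\end{align}

\emph{$\chi=1$, \eqref{growth}, and any $T$.} Constants now depend on $T$ and the initial data. By Lemma \ref{Lembnd}\ref{b3}, $\|c_n(t)\|_q\leq C_2e^{qT}$ for all $q\geq1$ and $t\leq T$. Chebyshev's inequality with $q=\ln(k/C_2)/(2T)$ gives
\[
|\{c_n(t)>k\}|\leq\exp\Big(-\frac{\ln^2(k/C_2)}{4T}\Big)\qquad\text{for }k\geq C_2e^{2T}.
\]
Summing over the levels $k=e^j$ and using $\ln F_4(e^{j+1})=o(j^2)$, we obtain $\|F_4(c_n(t))\|_{p_0}\leq C$. Since $v_n\geq0$, Duhamel's formula, \eqref{H1}, and the upper bound in \eqref{growth} yield
\[
\|v_n(t)\|_\infty\leq\|v_0\|_\infty+C\int_0^t(t-s)^{-\frac d{2p_0}}\big(1+\|v_n(s)\|_\infty\big)\,ds.
\]
The singular Gronwall lemma gives $v_n\leq C$. By \eqref{growth}, $f_v(c_n,v_n)$ is then bounded in $L^{p_0}(\Omega_T)$, so $v_n$ is bounded in $C([0,T];Y)$ by maximal regularity. Lemma \ref{Lembnd}\ref{b2} now implies \eqref{unif}.
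\end{proofpart}

\begin{proofpart}[Compactness]
Assume \eqref{unif}. Constants may depend on $K$, $T$, and the initial data. By \eqref{vbound}, $(v_n)$ is bounded in $\W_T$. Also $\|D^2R_nv_n\|_{L^1(\Omega_T)}\leq C$. Indeed, $P_{1/n}$ is uniformly bounded on $W^{2,p_0}_\nu(\Omega)$, and by \eqref{H2} the values of $v_n$ at negative times contribute at most $Cn^{-1}\sqrt n$. Lemma \ref{Lembnd}\ref{b4} therefore bounds $\nabla c_n$ in $L^1(\Omega_T)$. The equation bounds $\partial_tc_n$ in $L^\infty((0,T);(W^{1,1}(\Omega))^*)$. By \cite[Corollary 4]{Simon}, along a subsequence,
\begin{gather*}
c_n\to c\quad\text{in }L^1(\Omega_T)\text{ and a.e.},\qquad v_n\to v\quad\text{in }C([0,T];C^1(\oO))\text{ and weakly in }\W_T,\\
z_n:=\Phi(\nabla\ln c_n)\overset*\rightharpoonup\bar z\quad\text{in }L^\infty(\Omega_T),\qquad|\bar z|\leq1.
\end{gather*}
By \eqref{H4}, $\beta_n\to b:=\chi\Phi(\nabla v)$ uniformly. Moreover, $g_nc_n\to f:=f_c(c,v)$ in $L^1(\Omega_T)$. Thus $v$ solves \eqref{IBVPv}, and \eqref{weak} holds with $J$ replaced by $\bar J:=c(\bar z-b)$. Lower semicontinuity gives $c\in L^1_w((0,T);BV(\Omega))$. The limit equation gives the remaining regularity in Definition \ref{Defent} and $c(0)=c_0$.
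\end{proofpart}

\begin{proofpart}[Entropy inequalities and identification of the flux]
Let $\T=T_{m,M}$ and consider the distribution
\[
\Xi:=\partial_t\int_0^c\T(k)\,dk-\nabla\cdot(\bar J\T(c))-f\T(c).
\]
Along a further subsequence, the functions $c_nz_n\cdot\nabla\T(c_n)\geq0$ converge weakly-$*$ to a finite measure $\mu$ on $\Omega_T$. Multiplying the equation for $c_n$ by $\T(c_n)$ and passing to the limit, we find
\begin{align}
\Xi=-\mu+\frac12b\cdot D\T^2(c).\label{Xi1}
\end{align}
We compute $\Xi^{ac}$ in a second way. Let a superscript $\eps$ denote mollification in $x$. Multiplying $\partial_tc^\eps=\nabla\cdot\bar J^\eps+f^\eps$ by $\T(c^\eps)$ shows that $\Xi$ is the distributional limit of
\[
-\T'(c^\eps)\bar J^\eps\cdot(\nabla c)^\eps-\T'(c^\eps)\bar J^\eps\cdot(D^sc)^\eps,\qquad\T':=\mathbf 1_{(m,M)}.
\]
The first term converges to $-\bar J\cdot\nabla\T(c)$ in $L^1_{loc}$, because $\nabla c=0$ a.e. on $\{c=m\}\cup\{c=M\}$. The limit of the second term is dominated by $C|D^sc|$, so it is singular. Hence $\Xi^{ac}=-\bar J\cdot\nabla\T(c)$. Comparison with \eqref{Xi1} gives
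\begin{align}
\mu^{ac}=c\bar z\cdot\nabla\T(c),\qquad\Xi+\bar J\cdot\nabla\T(c)=-\mu^s+\frac12b\cdot D^s\T^2(c).\label{Xi2}
\end{align}
Since $c_nz_n\cdot\nabla\T(c_n)\geq\frac12|\nabla\T^2(c_n)|-K^2$, lower semicontinuity of the variation implies $\mu^s\geq\frac12|D^s\T^2(c)|$. So \eqref{entropy} holds with $\bar J$ in place of $J$.

To prove $\bar J=J$, take $m=0$ and $M>K$. We have
\[
c_nz_n\cdot\nabla c_n=\Big|\Big(c_n^2,\frac12\nabla c_n^2\Big)\Big|-c_n^2\sqrt{1-|z_n|^2}.
\]
We pass to the limit, using lower semicontinuity of the variation for the first term and concavity of $\xi\mapsto\sqrt{1-|\xi|^2}$ for the second. Taking absolutely continuous parts and using \eqref{Xi2}, we obtain
\[
c\bar z\cdot\nabla c\geq c\sqrt{c^2+|\nabla c|^2}-c^2\sqrt{1-|\bar z|^2}\qquad\text{a.e. in }\Omega_T.
\]
Where $c>0$, this says that the scalar product of the unit vector $(\sqrt{1-|\bar z|^2},\bar z)$ with $(c,\nabla c)$ is at least $|(c,\nabla c)|$. The two vectors therefore have the same direction, and $c\bar z=a(c,\nabla c)$. Where $c=0$ this identity is trivial. Thus $(c,v)$ is a solution on $[0,T]$.
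\end{proofpart}

\begin{proofpart}[Parts \ref{m1}-\ref{m3}]
Let $\Tm$ be the supremum of all $T$ for which a solution exists on $[0,T]$. By the preceding Steps, $\Tm>0$. By Theorem \ref{thmuniq}, these solutions fit together to a solution on $[0,\Tm)$. Time continuity follows from Lemma \ref{Lemcont}.

Suppose that $\Tm<\infty$ and $c$ is bounded. Then $v$ is bounded in $Y$ by \eqref{vbound}. The local existence time from Step \ref{stepbnd} for the data $(c,v)(t_0)$ is thus bounded below uniformly in $t_0<\Tm$. Restart at $t_0$ close to $\Tm$. By Theorem \ref{thmuniq} the new solution agrees with the old one on $[t_0,\Tm)$, so it extends it beyond $\Tm$. This contradiction proves \ref{m1}.

In the settings of \ref{m2} and \ref{m3}, Step \ref{stepbnd} applies for every $T$, so $\Tm=\infty$. The bound in \ref{m2} is the limit of \eqref{subcrit}.
\end{proofpart}

\begin{proofpart}[Part \ref{m4}]
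For $d=1$ apply Lemma \ref{Lem1d} after a translation. Let $d\geq2$, and let $(\bar c,\bar v)$ satisfy \eqref{data} with $\bar c$ compactly supported in $\Omega$. Fix $\eps>0$ and $x_0\in\Omega$. For large $j$ let $\rho_j$ be the multiple of $\mathbf 1_{B_{1/j}(x_0)}$ with mass $\eps$. Point evaluation is unbounded in the $H^1$ norm, so \eqref{Gprop} gives
\[
\liminf_{j\to\infty}\E(\rho_j,\G\rho_j)\geq\sup_{w\in C^\infty(\oO)}\big(\eps w(x_0)-C\|w\|_{H^1}^2\big)=\infty.
\]
Using the equation for $\G\rho_j$, we compute
\[
\E(\bar c+\rho_j,\bar v+\G\rho_j)=\E(\bar c,\bar v)+\E(\rho_j,\G\rho_j)+\io\bar c\,\G\rho_j\to\infty.
\]
The densities $\bar c+\rho_j$ have the same mass and are supported in a common compact subset of $\Omega$. By Theorem \ref{thmblow}, the data $(\bar c+\rho_j,\bar v+\G\rho_j)$ have $\Tm<\infty$ for large $j$. The choice $(\bar c,\bar v)=(0,0)$, $\eps=m_0$ produces any prescribed mass. In general, by \eqref{Gprop}, these data lie within $C\eps$ of $(\bar c,\bar v)$ in $L^1(\Omega)\times W^{1,1}(\Omega)$. Compactly supported densities are dense in the $L^1$ norm, so the density statement follows.
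\end{proofpart}
\end{proof}

\appendix
\section{A lower bound for the Newtonian force}\label{App}
Let $d\geq2$. We use the following case of Serre's inequality \cite[Theorem 2.3]{Serre18}. If $A\in C_c^\infty(\R^d;\R^{d\times d})$ is symmetric and positive semidefinite, and $\nabla\cdot A$ is its row-wise divergence, then
\begin{align}
\int_{\R^d}(\det A)^{\frac1{d-1}}\leq C(d)\,\|\nabla\cdot A\|_{L^1(\R^d)}^{\frac d{d-1}}.\label{Serre}
\end{align}
The device of writing a pair force as the divergence of a positive tensor, in order to apply \eqref{Serre}, is taken from \cite{Serre19}. We combine it with the choice of a scale at which this tensor has $d-1$ large eigenvalues.

\begin{Lemma}\label{Lemforce}
Let $0\leq c\in L^\infty(\Omega)$ have mass $m_0>0$, and extend it by zero. Then the quantities in \eqref{NI} satisfy
\[
N(c)^{\frac{2d}{d-1}}\leq C\,m_0^{\frac2{d-1}}I(c),
\]
where $C$ depends only on $\Omega$.
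\end{Lemma}
\begin{proof}
\begin{proofpart}[Choice of a scale]
For $r\in\{2^{-j}:j\in\N_0\}$ let $\mathcal D_r$ be the family of dyadic cubes of side $r$. Set
\[
m_Q:=\int_Qc,\qquad E_r:=r^{2-d}\sum_{Q\in\mathcal D_r}m_Q^2,\qquad\Lambda:=\max_rr^{-\frac1d}E_r.
\]
The maximum exists because $E_r\leq m_0\|c\|_\infty r^2$. We have
\[
|x|^{1-d}\leq1+C\sum_rr^{1-d}\mathbf 1_{B_r}(x),\qquad\big\|r^{1-d}\mathbf 1_{B_r}*c\big\|_{L^2(\R^d)}^2\leq CE_r,\qquad m_0^2\leq CE_1.
\]
Hence
\begin{align}
N(c)\leq C\sum_rE_r^{\frac12}\leq C\Lambda^{\frac12}.\label{NL}
\end{align}
From now on $r$ is a scale at which the maximum is attained. Thus $E_{\delta r}\leq\delta^{1/d}E_r$ for all dyadic $\delta\leq1$.
\end{proofpart}
\begin{proofpart}[Good cubes]
For $Q\in\mathcal D_r$ with $m_Q>0$ let $\mathrm{Cov}_Q$ be the covariance matrix of the probability density $c\mathbf 1_Q/m_Q$. Call $Q$ \emph{flat} if the second smallest eigenvalue of $\mathrm{Cov}_Q$ is at most $\delta^2r^2$. For a flat cube, the mean square distance from some affine subspace of dimension $d-2$ is at most $2\delta^2r^2$. By Chebyshev's inequality, at least half of the mass in $Q$ lies within distance $2\delta r$ of that subspace. This part of $Q$ meets at most $C(d)\delta^{2-d}$ cubes of $\mathcal D_{\delta r}$. The Cauchy-Schwarz inequality gives
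\[
r^{2-d}\sum_{Q\text{ flat}}m_Q^2\leq C(d)E_{\delta r}\leq C(d)\delta^{\frac1d}E_r.
\]
We fix a dyadic $\delta=\delta(d)$ for which the right-hand side is at most $E_r/4$.

The cubes with $m_Q<r^{d-2}E_r/(4m_0)$ also contribute at most $E_r/4$ to $E_r$. Call all remaining cubes \emph{good}, and let $n$ be their number. Then
\begin{align}
r^{2-d}\sum_{Q\text{ good}}m_Q^2\geq\frac12E_r,\qquad1\leq n\leq\frac{4m_0^2r^{2-d}}{E_r}.\label{good}
\end{align}
\end{proofpart}
\begin{proofpart}[The stress tensor]
Choose a probability density $\varrho\in C_c^\infty(\R^d)$ with $\varrho\geq C^{-1}r^{-d}$ on $B_{\sqrt d\,r}$, and set
\[
S(x):=\iint c(y)c(y')\frac{(y-y')\otimes(y-y')}{|y-y'|^d}\int_0^1\varrho\big(x-sy-(1-s)y'\big)\,ds\,dy\,dy'.
\]
This tensor is smooth, compactly supported, symmetric, and positive semidefinite. Its divergence is
\[
\nabla\cdot S(x)=\iint c(y)c(y')\frac{y-y'}{|y-y'|^d}\big(\varrho(x-y')-\varrho(x-y)\big)\,dy\,dy'.
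\]
Exchanging $y$ and $y'$ in the first term shows that
\[
\nabla\cdot S=-2\varrho*\Big(c\,\Big(\frac x{|x|^d}*c\Big)\Big),\qquad\text{so}\qquad\|\nabla\cdot S\|_{L^1(\R^d)}\leq2I,
\]
where $I:=I(c)$. In particular $I>0$, because $0<\int\tr S=-\int x\cdot(\nabla\cdot S)$.

Let $x$ lie in a good cube $Q$. Keeping only the pairs $y,y'\in Q$ gives $S(x)\geq C^{-1}r^{-2d}m_Q^2\,\mathrm{Cov}_Q$. Hence $d-1$ eigenvalues of $S(x)$ are at least $C^{-1}r^{2-2d}m_Q^2$.

Summing one bump function for each good cube, we find $0\leq\phi\in C_c^\infty(\R^d)$ with $\phi\geq1$ on the good cubes and $\|\nabla\phi\|_{L^1(\R^d)}\leq Cnr^{d-1}$. The tensor
\[
A:=S+\frac I{nr^{d-1}}\,\phi\,\mathrm{Id}
\]
satisfies $\|\nabla\cdot A\|_{L^1(\R^d)}\leq CI$. On each good cube $Q$,
\[
(\det A)^{\frac1{d-1}}\geq\frac1C\Big(\frac I{nr^{d-1}}\Big)^{\frac1{d-1}}r^{2-2d}m_Q^2.
\]
We integrate over the good cubes and apply \eqref{Serre} and \eqref{good}. This yields
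\[
E_r\leq CI\big(nr^{d-1}\big)^{\frac1{d-1}}\leq CI\Big(\frac{m_0^2r}{E_r}\Big)^{\frac1{d-1}}.
\]
Equivalently, $\Lambda^{\frac d{d-1}}=(r^{-\frac1d}E_r)^{\frac d{d-1}}\leq Cm_0^{\frac2{d-1}}I$. Together with \eqref{NL} this proves the Lemma.
\end{proofpart}
\end{proof}

\end{document}
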